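\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{P(\N)}
\newcommand{\Fin}{[\N]^{<\infty}}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Cp}{\operatorname{C}_{\mathrm{p}}}
\newcommand{\FU}{Fr\'echet--Urysohn}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\borelgamma}{\binom{\mathrm{B}_\Omega}{\mathrm{B}_\Gamma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Products of $\gamma$ spaces]{Products of $\gamma$ spaces:\\ two short proofs}
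\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Miller, Tsaban and Zdomskyy
on products of $\gamma$~spaces:
\begin{enumerate}
\item If $X$ is an unbounded tower set of cardinality $\aleph_1$, then $\Cp(X)$ is
productively \FU{} and $X$ is productively $\gamma$. Both assertions follow from one
elementary lemma, and Jordan's characterization is not needed.
\item The Continuum Hypothesis implies that two sets of reals may be $\gamma$~spaces,
even for countable Borel covers, while their product is not Menger. The construction needs
no Aronszajn tree, fusion sequences or Ramsey theory.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{\FU{}} if the closure of each of its subsets consists of limits of
sequences from that subset. Gerlits and Nagy~\cite{GN} found the covering property of a
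Tychonoff space $X$ that makes the space $\Cp(X)$, of continuous real functions with
pointwise convergence, \FU{}. The spaces with this property are the $\gamma$~spaces.
Miller, Tsaban and Zdomskyy~\cite{MTZ} showed that some uncountable $\gamma$~spaces of
reals behave as well as possible in products, and others very badly. Our purpose is to
simplify the proofs of these results.

A family $\cU$ is an \emph{$\omega$-cover} of a set $S$ if no finite subset of $S$ fails
to lie in a member of $\cU$. A sequence $U_0,U_1,\dots$ \emph{$\gamma$-covers} $S$ if each
point of $S$ belongs to $U_n$ for almost all (that is, all but finitely many) $n$.
We consider three properties of a space.
\begin{description}
\item[$\gamma$] Every open $\omega$-cover has a sequence of members that $\gamma$-covers the space.
\item[$\borelgamma$] The same holds for every countable Borel $\omega$-cover.
\item[Menger] Given countably many open covers, one can keep finitely many sets from each
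and still cover the space.
\end{description}
It is customary to exclude covers having the whole space as a member, and to ask for an
infinite subfamily instead of a sequence. This defines the same properties, since a proper
subset occurs only finitely often in a sequence that $\gamma$-covers the space.

A space $Z$ is \emph{strongly \FU{}} if, whenever $B_0\supseteq B_1\supseteq\cdots$ are
subsets of $Z$ and $z\in\bigcap_n\overline{B_n}$, there are points $w_n\in B_n$ converging
to $z$.

\begin{defn}
A space is \emph{productively $\gamma$} if its products with $\gamma$~spaces are all
$\gamma$~spaces. It is \emph{productively \FU{}} if its products with strongly \FU{}
spaces are all \FU{}.\footnote{This is the class characterized by Jordan and
Mynard~\cite{JM}, and the meaning of the term in~\cite{Jor} and in the theorem
of~\cite{MTZ}. Arbitrary \FU{} factors cannot be allowed: the product of a convergent
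sequence and the sequential fan is not \FU{}.}
\end{defn}

Our examples lie in the Cantor space $\PN$, and hence embed in $\R$. A number $k\in\N$ is
identified with $\{0,\dots,k-1\}$, so that $P(k)$ is a finite subset of the family $\Fin$
of finite sets. For an infinite set $x\in\roth$, its increasing enumeration is
$x(0),x(1),\dots$. We write $x\as y$ if $x\sm y$ is finite.

Section~\ref{sec:prod} proves the main theorem of~\cite{MTZ} on productively
$\gamma$~spaces. Section~\ref{sec:nonprod}, which can be read independently, proves the
theorem on non-Menger products. The forcing results of~\cite{MTZ} are not considered here.

\section{Productively $\gamma$ spaces from unbounded towers}\label{sec:prod}

A set $T=\set{x_\alpha}{\alpha<\aleph_1}\sub\roth$ is an \emph{unbounded tower} if
$x_\beta\as x_\alpha$ for all $\alpha<\beta$, and no single function eventually dominates
the enumerations of all members of $T$. Such towers exist exactly when
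$\mathfrak{b}=\aleph_1$.

Building on the work of Galvin and Miller~\cite{GM}, Orenshtein and Tsaban~\cite{OT} proved
that $T\cup\Fin$ is a $\gamma$~space. Jordan~\cite{Jor} used the Continuum Hypothesis to
obtain an uncountable set $X\sub\R$ with $\Cp(X)$ productively \FU{}. By
\cite[Theorem~2.8]{MTZ}, every set $T\cup\Fin$ is such an example. The proof there rests
on Jordan's characterization of this property by families of $\omega$-covers, and
constructs and repeatedly thins out a sequence of covers of initial segments of the tower.
Szewczak and W\l{}udecka~\cite{SW} later extended the assertion about products of
$\gamma$~sets of reals to generalized towers.

We begin with a folklore observation. A set \emph{omits} an interval if it is disjoint
from it.

\begin{lem}\label{lem:omit}
Let $T\sub\roth$ be unbounded, and let $m_k>k$ for all $k$. Some member of $T$ omits
$[k,m_k)$ for infinitely many $k$.
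\end{lem}
\begin{proof}
Put $k_0=0$ and $k_{i+1}=m_{k_i}$. If $x$ meets almost all intervals $[k_i,k_{i+1})$, then
$x(i)<k_{2i}$ for almost all $i$. This cannot hold for all $x\in T$.
\end{proof}

The next lemma is the only place where the tower is used. It exhausts the space by sets
that can then be treated as if they were finite.

\begin{lem}\label{lem:key}
Let $T=\set{x_\alpha}{\alpha<\aleph_1}$ be an unbounded tower, and $X=T\cup\Fin$. Suppose
that an open subset $U^{F,n}_k\supseteq F\cup P(k)$ of $X$ is given for each finite set
$F\sub X$ and all $n,k\in\N$. Then there are sets $S_0\sub S_1\sub\cdots$ with union $X$,
and finite sets $F_n\sub X$, such that for each $n$,
\[
S_n\sub U^{F_n,n}_k\quad\text{for infinitely many }k.
\]
\end{lem}
\begin{proof}
As $U^{F,n}_k$ is a neighborhood of each of the finitely many points of $P(k)$, it contains
all points of $X$ that omit a long enough interval $J^{F,n}_k=[k,m^{F,n}_k)$. By
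Lemma~\ref{lem:omit}, there is for each pair $(F,n)$ an ordinal $\alpha(F,n)$ such that
$x_{\alpha(F,n)}$ omits $J^{F,n}_k$ for infinitely many $k$.

By closing off in countably many steps, find $\delta<\aleph_1$ such that
$\alpha(F,n)<\delta$ for all $n$ and all finite sets $F\sub\set{x_\xi}{\xi<\delta}$.
Write $\set{x_\xi}{\xi<\delta}$ as an increasing union of finite sets $F_n$, and put
\[
S_n=F_n\cup\set{x\in X}{x\sub x_\delta\cup n}.
\]
These sets increase. Their union is $X$, since the finite sets and the sets $x_\beta$ with
$\beta\ge\delta$ are almost contained in $x_\delta$. Finally,
$x_\delta\cup n\as x_{\alpha(F_n,n)}$, so $x_\delta\cup n$ omits $J^{F_n,n}_k$ for
infinitely many $k$. For each such $k$, we have $S_n\sub U^{F_n,n}_k$.
\end{proof}

For products of $\gamma$~spaces, we also need the following classic fact~\cite{GN}. We
include a proof to show that no separation axiom is involved.

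\begin{lem}[Gerlits--Nagy]\label{lem:GN}
If $\cV_0,\cV_1,\dots$ are open $\omega$-covers of a $\gamma$~space $Y$, then there are
sets $V_n\in\cV_n$ that $\gamma$-cover $Y$.
\end{lem}
\begin{proof}
This is trivial if $Y\in\cV_n$ for all $n$. Otherwise, some open sets $O_n\neq Y$
$\gamma$-cover $Y$. The sets $O_n\cap V_0\cap\dots\cap V_n$, for $n\in\N$ and
$V_i\in\cV_i$, form an $\omega$-cover, so a sequence of them $\gamma$-covers $Y$. As
$O_n\neq Y$, each $n$ is used only finitely often. Thus, there is a subsequence whose
$j$-th term is contained in a member of $\cV_j$, for all $j$.
\end{proof}

\begin{thm}[Miller--Tsaban--Zdomskyy]\label{thm:prod}
Let $T=\set{x_\alpha}{\alpha<\aleph_1}$ be an unbounded tower, and $X=T\cup\Fin$.
\begin{enumerate}
\item The space $\Cp(X)$ is productively \FU{}. Indeed, $\Cp(X)\x Z$ is strongly \FU{}
whenever $Z$ is.
\item The space $X$ is productively $\gamma$.
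\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $A_0\supseteq A_1\supseteq\cdots$ be subsets of $\Cp(X)\x Z$ whose closures have a
common point. After a translation, this point is $(0,z)$. For $S\sub X$, let
\[
B_n(S)=\set{w\in Z}{\text{there is $f$ with $(f,w)\in A_n$ and $|f|<2^{-n}$ on $S$}}.
\]
This set shrinks as $n$ or $S$ grows, and $z\in\overline{B_n(S)}$ when $S$ is finite.

Fix a finite set $F\sub X$ and a number $n$. Since $Z$ is strongly \FU{}, there are points
$w^{F,n}_k\in B_n(F\cup P(k))$ converging to $z$ as $k\to\infty$. The witnessing functions
are continuous, so $w^{F,n}_k\in B_n(U^{F,n}_k)$ for some open set
$U^{F,n}_k\supseteq F\cup P(k)$.

Take $S_n$ and $F_n$ as in Lemma~\ref{lem:key}. For each $n$, we have
$w^{F_n,n}_k\in B_n(S_n)$ for infinitely many $k$, and hence $z\in\overline{B_n(S_n)}$.
The sets $B_n(S_n)$ decrease, so there are points $w_n\in B_n(S_n)$ converging to $z$. Let
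$f_n$ be witnessing functions. Then $(f_n,w_n)\in A_n$, and $f_n\to0$ pointwise because
the sets $S_n$ increase to $X$.

\smallskip
(2) The argument is the same. Let $Y$ be a $\gamma$~space, and $\cW$ be an open
$\omega$-cover of $X\x Y$. For $S\sub X$, let
\[
\cV(S)=\set{V\sub Y}{V\text{ is open and $S\x V\sub W$ for some $W\in\cW$}}.
\]
An open set containing a finite rectangle contains an open rectangle around it. Thus, for
finite $S$, the union of the families $\cV(U)$ over all open sets $U\supseteq S$ is an
$\omega$-cover of $Y$. By Lemma~\ref{lem:GN}, for each finite set $F\sub X$ there are open
sets $U^F_k\supseteq F\cup P(k)$ and sets $V^F_k\in\cV(U^F_k)$ such that
$V^F_0,V^F_1,\dots$ $\gamma$-covers $Y$.

Apply Lemma~\ref{lem:key} with $U^{F,n}_k=U^F_k$. For each $n$, we have
$V^{F_n}_k\in\cV(S_n)$ for infinitely many $k$, and hence $\cV(S_n)$ is an $\omega$-cover
of $Y$. By Lemma~\ref{lem:GN}, some sets $V_n\in\cV(S_n)$ $\gamma$-cover $Y$. Any sets
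$W_n\in\cW$ with $S_n\x V_n\sub W_n$ then $\gamma$-cover $X\x Y$.
\end{proof}

\begin{rem}
The use of omitted intervals goes back to Galvin and Miller~\cite[Lemma~1.2]{GM}, and is
developed systematically by Tsaban~\cite{Omission}. Passing to a countable limit ordinal,
whose tower element controls the whole tail, is an idea from~\cite{OT,MTZ}. The
simplification comes from attaching intervals to all finite sets in advance. The limit
ordinal then yields the sets $S_n$, and the remaining diagonalization is just the
definition of a strongly \FU{} space.
\end{rem}

\section{A non-Menger product of $\gamma$ spaces, without trees}\label{sec:nonprod}

The following theorem~\cite[Theorem~3.2]{MTZ} settled a conjecture of Babinkostova and
Scheepers.

\begin{thm}[Miller--Tsaban--Zdomskyy]\label{thm:nonprod}
Assume the Continuum Hypothesis. Some sets $X,Y\sub\PN$ satisfy $\borelgamma$ and have a
product that is not Menger.
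\end{thm}

The original proof follows Todor\v{c}evi\'c's method of Aronszajn trees of perfect sets
(see~\cite{GM,Brendle,Miller}). It uses Silver conditions, several fusion arguments and
the Galvin--Prikry Theorem. We keep its plan: $X$ and $Y$ consist of opposite corners of
cubes, and the differences between the corners form a dominating family. Working modulo
finite sets, however, we need only one cube at each stage, and Baire category suffices to
handle the Borel sets.

Write $a\prec b$ if $a\as b$ and $b\sm a$ is infinite, and let
\[
I(a,b)=\set{x\sub\N}{a\as x\as b}.
\]
The countable set of all finite modifications of $a$ is denoted $[a]$. The following lemma
is a Borel variation of the Galvin--Miller Lemma~\cite[Lemma~1.2]{GM}.

\begin{lem}\label{lem:step}
Let $a\prec b$ and $g\in\N^\N$. Let $C\sub\PN$ be countable, and $\cU$ be a countable
family of Borel subsets of $\PN$. There are sets $c\prec d$ in $I(a,b)$ such that:
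\begin{enumerate}
\item $(d\sm c)(n)\ge g(n)$ for all $n$.
\item If $\cU$ is an $\omega$-cover of $C\cup[c]$, then a sequence of members of $\cU$
$\gamma$-covers $C\cup I(c,d)$.
\end{enumerate}
The lemma remains true if $[c]$ is replaced by $[d]$ in \textup{(2)}.
\end{lem}
\begin{proof}
The second version follows from the first via the homeomorphism $x\mapsto\N\sm x$, which
exchanges the roles of $c$ and $d$ and leaves their difference unchanged.

We may assume that $a\sub b$. Then $K=\set{y}{a\sub y\sub b}$ is a Cantor set. The
countably many sets
\[
\set{y\in K}{y\sd s\in U}\qquad(U\in\cU,\ s\in\Fin)
\]
have the Baire property in $K$. Thus, there are dense open sets $G_n\sub K$ such that all
of these sets have relatively open traces on $G=\bigcap_nG_n$. Pick $c\in K$ such that
$b\sm c$ is infinite and $[c]\cap K\sub G$. Comeagerly many points of $K$ qualify, since
the maps $y\mapsto y\sd s$, for finite $s\sub b\sm a$, are homeomorphisms of $K$.

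We choose numbers $m_0<m_1<\cdots$ in $b\sm c$ with $m_n\ge g(n)$, and put
$d=c\cup\set{m_n}{n\in\N}$. This gives (1). If $\cU$ is not an $\omega$-cover of
$C\cup[c]$, any such choice will do. Otherwise, write $C$ as an increasing union of finite
sets $C_n$, and proceed by recursion.

Given $m_n$, let $E_n=\set{c\sd s}{s\sub[0,m_n]}$, and pick $U_n\in\cU$ containing the
finite set $C_n\cup E_n$. The set
\[
H_n=\set{y\in G}{y\sd s\in U_n\text{ for all }s\sub[0,m_n]}
\]
is open in $G$ and contains $E_n\cap K$. Write $H_n=O_n\cap G$, where $O_n\sub G_n$ is
open in $K$. As $O_n$ is a neighborhood of the finite set $E_n\cap K$, we can take
$m_{n+1}$ so large that $O_n$ contains every $y\in K$ agreeing with $c$ on the interval
$(m_n,m_{n+1})$.

The sets $U_n$ clearly $\gamma$-cover $C$. Let $x\in I(c,d)$, and write $x=y\sd s$ with
$c\sub y\sub d$ and $s$ finite. The set $y$ agrees with $c$ on all intervals
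$(m_n,m_{n+1})$, so $y\in\bigcap_nO_n\sub G$. It follows that $y\in H_n$ for all $n$, and
therefore $x\in U_n$ as soon as $s\sub[0,m_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonprod}]
Let $(\cU_\alpha,g_\alpha,i_\alpha)$, for $\alpha<\aleph_1$, list all triples consisting of
a countable family of Borel subsets of $\PN$, a function in $\N^\N$, and an element of
$\{0,1\}$. We construct sets $a_\alpha\prec b_\alpha$ that lie in $I(a_\beta,b_\beta)$ for
all $\beta<\alpha$.

At stage $\alpha$, we first find sets $a\prec b$ lying in all earlier $I(a_\beta,b_\beta)$,
by the classic interpolation argument. For $\alpha=0$, take $\emptyset$ and $\N$. For
$\alpha>0$, write $\alpha=\set{\beta_n}{n\in\N}$. The set
\[
e=\bigcup_n\,(a_{\beta_n}\cap b_{\beta_0}\cap\dots\cap b_{\beta_n})
\]
satisfies $a_\beta\as e\as b_\beta$ for all $\beta<\alpha$. The sets $b_\beta\sm a_\beta$
form a countable $\as$-decreasing chain of infinite sets, so some infinite set $h$ is
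almost contained in all of them. Take $a=e\sm h$ and $b=e\cup h$.

Let $X_\alpha=\bigcup_{\beta<\alpha}[a_\beta]$ and
$Y_\alpha=\bigcup_{\beta<\alpha}[b_\beta]$. Apply Lemma~\ref{lem:step} to $a$, $b$,
$g_\alpha$ and $\cU_\alpha$, using the first version with $C=X_\alpha$ if $i_\alpha=0$, and
the second version with $C=Y_\alpha$ if $i_\alpha=1$. The resulting sets $c$ and $d$ are
$a_\alpha$ and $b_\alpha$. Finally, put
\[
X=\bigcup_{\alpha<\aleph_1}[a_\alpha],\qquad Y=\bigcup_{\alpha<\aleph_1}[b_\alpha].
\]

Every countable Borel $\omega$-cover of $X$ is the trace on $X$ of some family
$\cU_\alpha$ with $i_\alpha=0$. Since
\[
X_\alpha\cup[a_\alpha]\sub X\sub X_\alpha\cup I(a_\alpha,b_\alpha),
\]
Lemma~\ref{lem:step}(2) provides a sequence of its members that $\gamma$-covers $X$. Thus,
$X$ satisfies $\borelgamma$. By symmetry, so does $Y$.

If $x\in[a_\alpha]$ and $y\in[b_\beta]$, then $b_\eta\sm a_\eta\as y\sm x$ for
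$\eta=\max\{\alpha,\beta\}$, and hence $y\sm x$ is infinite. So, for each $n$, the open sets
\[
W^n_m=\set{(x,y)\in X\x Y}{(y\sm x)(n)<m}\qquad(m\in\N)
\]
form an increasing cover of $X\x Y$. Suppose that finitely many sets are kept from each of
these covers. For some $\alpha$ and all $n$, those kept from the $n$-th cover are contained
in $W^n_{g_\alpha(n)}$. By Lemma~\ref{lem:step}(1), none of them contains the point
$(a_\alpha,b_\alpha)$. Therefore, $X\x Y$ is not Menger.
\end{proof}

\end{document}
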